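\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\GamL}{\Gamma_{\!L}}
\newcommand{\GamM}{\Gamma_{\!M}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\covol}{covol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The densest lattices in $\PGL_3(\Q_2)$, by hand]
{A short classification of the densest lattices in $\PGL_3(\Q_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock and Kato proved that the minimal covolume of a lattice in
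$\PGL_3(\Q_2)$ is $1/21$, attained only by Mumford's lattice and one
other, commensurable with it.  We give a short proof that can be checked
entirely by hand.  Two trace equations replace their computer
calculation, and four explicit matrices replace their enumeration of
vectors in Hermitian lattices.
\end{abstract}

\maketitle

Mumford's fake projective plane \cite{Mumford} comes from an arithmetic
subgroup $P\GamM$ of $\PGL_3(\Q_2)$, whose covolume is $1/21$ when
$\PGL_3(\Z_2)$ is given measure~$1$.  Allcock and Kato \cite{AK} proved
that no lattice has smaller covolume.  They also showed that up to
conjugacy just one other lattice $P\GamL$ has the same covolume, and that
$P\GamL\cap P\GamM$ has index~$8$ in both.  Our purpose is to prove all
of this more simply, including explicit generators for the two groups and
their orbits and stabilizers in the Bruhat--Tits building.  The groups are
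described in theorems~\ref{thm-M}--\ref{thm-index}, and the
classification is theorem~\ref{thm-main}.

The hardest step in \cite{AK} is the uniqueness of Mumford's group among
vertex-transitive lattices with stabilizer of order~$21$.  Such a lattice
contains an element $\alpha$ that rotates a triangle of the building.
Allcock and Kato confine $\alpha$ to two $2$-parameter families.  In each
family they express ``$\alpha^3$ is scalar'' as eight polynomial
equations, which they solve by computer.  We use instead that $\alpha$
has characteristic polynomial $X^3-t$, so that
$\tr\alpha=\tr\alpha^{-1}=0$.  In each family these two conditions cut out
a line and a conic, and it takes only a few lines to find where they meet.

The other steps also get shorter.  The lower bound comes from two
adjacent vertices, without a classification of the integral
representations of $S_4$.  Existence comes from following the same two
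vertices under four matrices, so we do not enumerate vectors of norms
$2$, $3$ and $7$.  The index~$8$ comes from the eight points of a conic
over $\F_7$ and the equality of the covolumes, so we do not classify
overlattices.  Beyond the basic description of the building, we quote only
Minkowski's lemma and two facts about small finite groups, all stated in
section~\ref{sec-bound}.

A good deal is retained from \cite{AK}, although none of its results is
assumed.  The strategy of counting vertex orbits is theirs, as are
lemma~\ref{lem-finite} and its proof, the inclusion $M\subseteq L$, the
matrix $\beta$, and the argument for the uniqueness of $P\GamL$.  So is
the idea of comparing $\alpha$ with the normalizer of an edge stabilizer.
Theorems~\ref{thm-M} and~\ref{thm-L} use a shortened form of their
connectedness argument, and our model for $\GamL$ is the one they adopt
in \cite{AK2}.  The matrices $\sigma$ and $\tau$ are Mumford's, in
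another basis.

Highly transitive groups on buildings of this type were studied earlier
from other points of view.  Chamber-regular groups were constructed by
Ronan \cite{Ronan} and by K\"ohler, Meixner and Wester \cite{KMW}.
Kantor, Liebler and Tits \cite{KLT} announced a classification of the
discrete chamber-transitive groups on Bruhat--Tits buildings of higher
rank.  Cartwright, Mantero, Steger and Zappa \cite{CMSZ} enumerated the
type-rotating vertex-regular groups on $\tilde A_2$ buildings of orders
$2$ and~$3$.  We do not use these results.  The search for lattices of
least covolume goes back to Siegel \cite{Siegel} for $\PSL_2(\R)$.  For
$\SL_2$ over nonarchimedean fields it was begun by Lubotzky
\cite{Lubotzky}, continued by Lubotzky and Weigel \cite{LW}, and recently
extended to dyadic fields by Du \cite{Du}.  Results in higher rank include
those of Salehi Golsefidy \cite{Golsefidy} in positive characteristic and
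Thilmany \cite{Thilmany} for $\SL_n(\R)$.

\section{Vertex stabilizers and covolumes in $\PGL_3(\Q_2)$}
\label{sec-bound}

In this section we prove the lower bound and find the vertex stabilizers
of any lattice attaining it.  Put $G=\PGL_3(\Q_2)$.  Let $F_{21}$ be the
nonabelian group of order $21$ and let $L_3(2)=\GL_3(\F_2)$, of
order~$168$.  We take the following classical facts for granted; see
\cite{ATLAS} for those about $L_3(2)$.
\begin{enumerate}
\item[(a)] (Minkowski) The identity is the only element of finite order in
$\GL_3(\Z_2)$ that is congruent to $1$ modulo~$4$.
\item[(b)] The maximal subgroups of $L_3(2)$ have isomorphism types $S_4$
and $F_{21}$.
\item[(c)] $S_4$ has a single faithful character of degree $3$ with trivial
determinant.  Each of $F_{21}$ and $L_3(2)$ has just two faithful
characters of degree $3$, and an automorphism swaps them.
\end{enumerate}

The vertices of the building $\B$ of $G$ are the homothety classes
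$[\Lambda]$ of $\Z_2$-lattices in $\Q_2^3$.  We write
$[\Lambda]\to[\Lambda']$ when $\Lambda'$ has index $2$ in $\Lambda$.  Then
we call $[\Lambda']$ a successor of $[\Lambda]$, and $[\Lambda]$ a
predecessor of $[\Lambda']$.  These arrows are the edges of $\B$, and the
directed $3$-cycles are its triangles.  The successors, predecessors and
triangles at $[\Lambda]$ correspond to the $7$ lines, $7$ points and $21$
flags of the projective plane of $\Lambda/2\Lambda$.  One can get from any
vertex to any other by following arrows: scale one $\Z_2$-lattice into the
other and take a composition series of the quotient.

Cubing is a bijection of $\Z_2^*$.  Hence $\SL_3(\Q_2)$ injects into $G$,
and the stabilizer of $[\Lambda]$ is the image of $\SL(\Lambda)$.  In this
way we regard any subgroup of $G$ that fixes a vertex as a group of
matrices of determinant~$1$.  Vertex stabilizers in $G$ are compact and
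open, and we give them Haar measure~$1$.  A discrete subgroup $\Gamma$ has
finite vertex stabilizers $\Gamma_v$, and decomposing $G$ into double
cosets gives
\begin{equation}
\label{eq-covol}
\covol\Gamma=\sum_v\frac1{|\Gamma_v|},
\end{equation}
where $v$ runs over representatives for the $\Gamma$-orbits of vertices.
When the sum is finite, $\Gamma$ is called a lattice.

Let $W\cong S_4$ be the group of signed permutation matrices of
determinant~$1$.  It fixes the two vertices $D\to C$ represented by
\[
\Lambda_D=\Z_2^3,\qquad
\Lambda_C=\{y\in\Z_2^3 : y_1+y_2+y_3\text{ is even}\}.
\]

\begin{lemma}
\label{lem-finite}
Let $A\subseteq\SL(\Lambda)$ be finite, of order at least $21$.
\begin{enumerate}
\item If $A$ is not faithful on $\Lambda/2\Lambda$, then it is conjugate
to $W$.
\item $A$ is isomorphic to $F_{21}$, $S_4$ or $L_3(2)$.  Every subgroup of
$\SL_3(\Q_2)$ isomorphic to $A$ is conjugate to it in $G$.
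\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K\ne1$ be the kernel of the action.  If $k\in K$ then
$k^2\equiv1$ modulo $4$, so $k^2=1$ by (a).  Thus $K$ is abelian, and the
maps $(1\pm k)/2$ are commuting projections of $\Lambda$ into itself.  So
$\Lambda$ is the direct sum of its intersections with the simultaneous
eigenspaces of $K$, and $A$ permutes these summands.  There is more than
one summand, since $-1\notin K$.  If there were two, of ranks $1$ and $2$,
then $|K|=2$ and $A/K$ would embed in $\GL_2(\F_2)$, giving $|A|\le12$.
So there are three, each of rank~$1$.

An element of $A$ preserving a summand acts on it by $\pm1$, these being
the only roots of unity in $\Q_2$.  So the kernel of $A\to S_3$ has order
at most $4$, which forces this map to be onto and $|A|$ to be $24$.  The
orbit of a generator of one summand consists, up to sign, of one generator
of each.  In the resulting basis, $A$ is $W$.

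(2) The first assertion follows from (1) and (b).  The second follows from
(c), since representations over $\Q_2$ with equal characters are
equivalent over~$\Q_2$.
\end{proof}

\begin{lemma}
\label{lem-W}
$W$ is its own normalizer in $G$.  If $g\in G$ and a discrete subgroup
$\Gamma$ contains $gWg^{-1}$, then $\Gamma_{gD}=gWg^{-1}$.
\end{lemma}

\begin{proof}
All automorphisms of $S_4$ are inner, and only scalar matrices commute with
$W$.  This proves the first claim.  For the second we may take $g=1$.  The
diagonal matrices in $W\subseteq\Gamma_D$ act trivially on
$\Lambda_D/2\Lambda_D$, so $|\Gamma_D|=24$ by lemma~\ref{lem-finite}(1).
\end{proof}

\begin{lemma}
\label{lem-F21}
Suppose $A\cong F_{21}$ fixes a vertex $v$.  Then each element of order $7$
in $A$ cyclically permutes the successors of $v$, and also its
predecessors.  If $A=\Gamma_v$ for a vertex-transitive group $\Gamma$,
then $\Gamma$ is transitive on edges and on triangles, with stabilizers of
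order~$3$, and the stabilizer of a triangle permutes its vertices
cyclically.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-finite}(1), $A$ is faithful on the projective plane at
$v$.  This gives the first claim.  An element of order $3$ in
$\GL_3(\F_2)$ splits $\F_2^3$ into irreducible summands of dimensions $1$
and $2$, so it fixes no flag.  Hence $A$ is simply transitive on the $21$
flags.  So $\Gamma$ is transitive on arrows, and simply transitive on
triangles with a marked vertex.  The remaining claims follow.
\end{proof}

\begin{lemma}
\label{lem-bound}
Suppose $\Gamma\subseteq G$ is discrete and $\covol\Gamma\le1/21$.  Then
equality holds, $\Gamma$ lies in no larger discrete subgroup, and either
\begin{enumerate}
\item $\Gamma$ has one orbit of vertices, with stabilizer $F_{21}$, or
\item $\Gamma$ has two orbits of vertices, with stabilizers $S_4$ and
$L_3(2)$.
\end{enumerate}
\end{lemma}

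\begin{proof}
By \eqref{eq-covol}, all vertex stabilizers have order at least $21$, so
lemma~\ref{lem-finite} applies to them.  If one has order $21$ then its
orbit accounts for the entire covolume, and (1) holds.  Otherwise each
contains an $S_4$, so after conjugation $W\subseteq\Gamma$.  Then
$\Gamma_D=W$ by lemma~\ref{lem-W}.

If some $\gamma\in\Gamma$ sent $D$ to $C$, we would have
$\gamma W\gamma^{-1}=\Gamma_C\supseteq W$.  Then $\gamma$ would normalize
$W$, hence lie in $W$ and fix $D$, a contradiction.  So $C$ and $D$ lie in
different orbits, and
\[
\covol\Gamma\ \ge\ \frac1{24}+\frac1{|\Gamma_C|}\ \ge\
\frac1{24}+\frac1{168}\ =\ \frac1{21}.
\]
Equality must hold throughout, which gives (2).  In both cases the
covolume is $1/21$.  A larger discrete group would have smaller covolume,
and we have just seen that this is impossible.
\end{proof}

\section{The Hermitian modules $L$ and $M$}
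\label{sec-modules}

Here we define two Hermitian modules and write down the isometries of them
that we will need.  Let $\lambda\in\Z_2$ be the even root of $X^2+X+2$ and
$\lb$ the odd root.  Thus
\[
\lambda+\lb=-1,\qquad\lambda\lb=2,\qquad\lambda\equiv2\bmod4.
\]
A bar denotes the conjugation of $\Q(\lambda)=\Q(\sqrt{-7})$.  Put
$\theta=\lambda-\lb$ and $R=\Z[\lambda,\frac12]\subseteq\Q_2$.  Then
$\theta^2=-7$, and both $\lambda$ and $\lb$ map to $3$ in
$R/\theta R=\F_7$.

Give $\Q(\lambda)^3$ the Hermitian form
$\langle y,z\rangle=\sum y_i\bar z_i$.  Let $L=R^3$, and let $M$ be the
kernel of
\[
f\colon L\to\F_7,\qquad f(y)=y_1+4y_2+2y_3\bmod\theta.
\]
Define $\GamL$ and $\GamM$ as the groups of unitary matrices that carry
$L$, respectively $M$, onto itself.  Their images in $G$ are $P\GamL$ and
$P\GamM$.  These are the groups of \cite{AK}, where the modules are called
$L[\frac12]$ and $M[\frac12]$ and the form is halved.

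Three of our four matrices are
\[
\sigma=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\quad
\tau=\frac12\begin{pmatrix}\lambda&0&\lambda\\1&-\lb&-1\\1&\lb&-1
\end{pmatrix},\quad
\beta=\frac1\lambda\begin{pmatrix}\lambda&0&0\\0&1&1\\0&1&-1\end{pmatrix}.
\]
The matrices $x$ satisfying $x\sigma=\sigma^{-1}x$ are those of the form
\[
[a,b,c]:=\begin{pmatrix}a&b&c\\b&c&a\\c&a&b\end{pmatrix},
\]
and our fourth matrix is one of these:
\[
\mu=\frac1{3-\lambda}\,[-\lb,\ 1-2\lambda,\ 1].
\]
It is scaled so that each column sums to~$1$.  Lemma~\ref{lem-trace} will
show where it comes from.

\begin{lemma}
\label{lem-matrices}
The group $F=\gen{\sigma,\tau}$ is a copy of $F_{21}$ in $\SL_3(\Q_2)$.
Furthermore, $\GamL$ contains $W$, $\tau$ and $\beta$, while $\GamM$
contains $F$ and~$\mu$.
\end{lemma}

\begin{proof}
Multiplying out gives
\[
\tau^2=\frac12\begin{pmatrix}-1&1&\lb\\\lambda&\lambda&0\\-1&1&-\lb
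\end{pmatrix}=\sigma\tau\sigma^{-1}.
\]
So $\det\tau=1$ and $\tau^8=\sigma^3\tau\sigma^{-3}=\tau$, which proves the
first claim.  The matrices $\tau$ and $\beta$ and the elements of $W$ have
orthonormal rows and entries in $R$, so they lie in $\GamL$.  Setting
$\lambda=\lb=3$ modulo $7$ shows that $f\sigma=4f$ and $f\tau=f$.  Hence
$F\subseteq\GamM$.

Each row of $[-\lb,1-2\lambda,1]$ has norm $2+11+1=14=|3-\lambda|^2$, and
its inner product with the cyclically next row is
$-\lb(1-2\lb)+(1-2\lambda)-\lambda=0$.  So $\mu$ is unitary.  It is also
symmetric, so $\mu^{-1}=\bar\mu$.  The denominators of $\mu$ and $\bar\mu$
are $3-\lambda=\lb\theta$ and $3-\lb=-\lambda\theta$, which are $\theta$
times units of $R$.  Both numerators reduce modulo $\theta$ to $[4,2,1]$,
whose rows are nonzero multiples of $(1,4,2)$.  Therefore
\[
L\cap\mu^{-1}L=M=L\cap\mu L.
\]
Since $\mu$ carries the left side onto the right, $\mu M=M$.
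\end{proof}

Mumford's group is the isometry group of $\Z[\zeta,\frac12]$, where $\zeta$
is a seventh root of unity with $\zeta+\zeta^2+\zeta^4=\lambda$ and the
Hermitian form is $\tr_{\Q(\zeta)/\Q(\lambda)}(y\bar z)$; see
\cite{Mumford} or \cite[\S3]{Kato}.  The only role of the next lemma is to
identify it with~$\GamM$.

\begin{lemma}
$M$ is isometric to $\Z[\zeta,\frac12]$.
\end{lemma}

\begin{proof}
The vector $e=(1,1,1)$ lies in $M$.  Summing the entries of $\tau$ and of
$\tau^2$ gives $\langle\tau e,e\rangle=\langle\tau^2e,e\rangle=\lambda$.
So $e,\tau e,\tau^2e\in M$ have Gram matrix
\[
\begin{pmatrix}3&\lb&\lb\\\lambda&3&\lb\\\lambda&\lambda&3\end{pmatrix},
\]
the same as the $R$-basis $1,\zeta,\zeta^2$.  Its determinant is $7$, so
the three vectors span a submodule of index $7$ in $L$, which must be~$M$.
\end{proof}

\section{The lattices $P\GamL$ and $P\GamM$}
\label{sec-lattices}

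In this section we show that both groups attain the bound of
lemma~\ref{lem-bound}, and we compute the index of their intersection.
We use the same letter for a matrix and its image in $G$.

\begin{lemma}
\label{lem-discrete}
$P\GamL$ and $P\GamM$ are discrete.
\end{lemma}

\begin{proof}
It is enough to show that their stabilizers of $D$ are finite.  Suppose
$g$ lies in $\GamL$ or $\GamM$ and fixes $D$.  The scalar $\lambda/\lb$
lies in both groups and has valuation $1$, so after multiplying $g$ by a
power of it we have $g\in\GL_3(\Z_2)$.  Then $\bar g$, the transpose of
$g^{-1}$, also lies in $\GL_3(\Z_2)$.  The entries of $\theta g$ lie in
$R$ because $\theta L\subseteq M\subseteq L$, and we have just seen that
they are integral at both primes over~$2$.  So they lie in $\Z[\lambda]$.
Since $g$ is unitary they have norm at most $7$, which leaves finitely many
possibilities.
\end{proof}

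\begin{lemma}
\label{lem-action}
We have $\tau C=C$, $\mu C=D$ and $C\to\beta D$.  Every successor of $D$ is
$W$-equivalent to $C$, $\beta^{-1}D$ or $\beta^2D$.
\end{lemma}

\begin{proof}
If $y\in\Lambda_C$ then the coordinates of $2\tau y$ are even, and their
sum $\lambda(y_1+y_3)+2(y_1-y_3)$ is divisible by~$4$.  So
$\tau\Lambda_C\subseteq\Lambda_C$, with equality since $\tau^7=1$.

The entries of $\mu$ are odd $2$-adic integers, so
$\mu\Lambda_C\subseteq2\Lambda_D$.  Since $3-\lb=4+\lambda$ has
valuation $1$, the matrix $2\mu^{-1}=2\bar\mu$ has entries in $\Z_2$.  Its
columns sum to $2$, so $2\mu^{-1}\Lambda_D\subseteq\Lambda_C$.  Hence
$\mu\Lambda_C=2\Lambda_D$.

Finally, $\beta^{-1}=\bar\beta$ and
$\beta^2=\operatorname{diag}(1,\lb/\lambda,\lb/\lambda)$.  Reading off
column spans,
\begin{align*}
2\beta\Lambda_D&=\{y\in\Z_2^3: y_1\text{ and }y_2+y_3\text{ are even}\},\\
\beta^{-1}\Lambda_D&=\{y\in\Z_2^3: y_2+y_3\text{ is even}\},\\
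2\beta^2\Lambda_D&=\{y\in\Z_2^3: y_1\text{ is even}\}.
\end{align*}
The first of these has index $2$ in $\Lambda_C$.  Each successor of $D$ is
defined by the evenness of a sum of one, two or three coordinates, and $W$
induces all permutations of the coordinates modulo~$2$.  This gives the
last claim.
\end{proof}

\begin{theorem}
\label{thm-M}
$P\GamM=\gen{F,\mu}$, and its covolume is $1/21$.  It has one orbit each of
vertices, edges and triangles, with stabilizers $F_{21}$, $\Z/3$
and~$\Z/3$.
\end{theorem}

\begin{proof}
The subgroup $\Delta=\gen{F,\mu}$ of $P\GamM$ is discrete, and $F$ fixes
$C$.  Applying $\mu^{-1}$ to $D\to C$ gives $C\to\mu^{-1}C$.  Since $\tau$
is transitive on the successors of $C$ (lemma~\ref{lem-F21}), they all lie
in the orbit $\Delta C$.  So this orbit is closed under taking successors,
and therefore contains every vertex.  Hence $\covol\Delta\le1/|F|=1/21$.
By lemma~\ref{lem-bound}, equality holds and $\Delta=P\GamM$.  In
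particular $\Delta_C=F$, and lemma~\ref{lem-F21} gives the rest.
\end{proof}

\begin{theorem}
\label{thm-L}
The group $H=\gen{W,\tau}$ is isomorphic to $L_3(2)$.  We have
$P\GamL=\gen{H,\beta}$, and its covolume is $1/21$.  It has two orbits of
vertices, represented by $C$ and $D$, whose stabilizers are $H$ and~$W$.
\end{theorem}

\begin{proof}
$H$ fixes $C$ and lies in the discrete group $P\GamL$, so it is finite.  Its
order is divisible by $24$ and $7$, so $H\cong L_3(2)$ by
lemma~\ref{lem-finite}.  Put $\Delta=\gen{H,\beta}$.  The successors of $C$
are the vertices $\tau^i\beta D$, and those of $D$ are given by
lemma~\ref{lem-action}.  So $\Delta C\cup\Delta D$ is closed under taking
successors, and therefore contains every vertex.  Hence
$\covol\Delta\le1/|H|+1/|W|=1/21$.  By lemma~\ref{lem-bound}, equality
holds and $\Delta=P\GamL$.  Equality means that the two orbits are distinct
and that the stabilizers are exactly $H$ and $W$.
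\end{proof}

\begin{theorem}
\label{thm-index}
The intersection of $P\GamL$ and $P\GamM$ has index $8$ in both.
\end{theorem}

\begin{proof}
Suppose $g\in\GamL$ and $cg\in\GamM$ for a scalar $c$.  Then
$c\in\Q(\lambda)$, and taking determinants gives $c^3\in R^*$.  So
$c\in R^*$ and $gM=M$.  Thus the intersection is the stabilizer of $M$ in
$P\GamL$.

Now $\GamL$ acts on $L/\theta L=\F_7^3$, preserving the dot product, and
$M/\theta L$ is the orthogonal complement of the isotropic line spanned by
$(1,4,2)$.  A nonsingular conic over $\F_7$ has $8$ points, so there are
$8$ isotropic lines.  The $48$ signed permutations of $(1,4,2)$ are
distinct, so they are all the nonzero vectors on these lines.  Hence
$\GamL$ permutes the lines transitively, and the index in $P\GamL$ is~$8$.
The index in $P\GamM$ is the same, because the two covolumes are equal.
\end{proof}

\section{Uniqueness}
\label{sec-uniqueness}

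It remains to see that there are no other lattices of covolume $1/21$.  The
following lemma contains all the calculation that this requires.

\begin{lemma}
\label{lem-trace}
Suppose $x\in\GL_3(\Q_2)$ normalizes $\gen\sigma$ and
\[
\tr(x\tau)=\tr(x^{-1}\tau^{-1})=0.
\]
Then $x$ is a scalar multiple of $\mu$ or of a permutation matrix.
\end{lemma}

\begin{proof}
In the second equation we may replace $x^{-1}$ by the adjugate $x'$ of
$x$.  Since $\tau^{-1}$ is the conjugate transpose of $\tau$, both traces
can be read off from the entries of~$\tau$.

If $x$ commutes with $\sigma$ then $x=a+b\sigma+c\sigma^2$, and $x'$ has
the same shape, with diagonal entries $a^2-bc$.  The traces of $\tau$,
$\sigma\tau$, $\sigma^2\tau$ are $\lambda$, $0$, $0$.  So the equations say
$\lambda a=\lb(a^2-bc)=0$.  Thus $a=bc=0$, and $x$ is a multiple of
$\sigma$ or~$\sigma^2$.

If $x$ inverts $\sigma$ then $x=[a,b,c]$ and
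$x'=[bc-a^2,\,ca-b^2,\,ab-c^2]$.  The entries of $\tau$ in the positions
occupied by $a$, $b$, $c$ sum to $-1$, $0$, $-\lb$ respectively.  So the
equations say
\[
a+\lb c=0,\qquad (bc-a^2)+\lambda(ab-c^2)=0.
\]
Substitute $a=-\lb c$ and use $\lambda\lb=2$ and $\lb^2=\lambda-1$.  The
second equation becomes
\[
c\,\bigl((1-2\lambda)c-b\bigr)=0.
\]
So $x$ is a multiple of $[0,1,0]$ or of $[-\lb,1-2\lambda,1]$.
\end{proof}

\begin{theorem}[Allcock--Kato]
\label{thm-main}
Every lattice in $\PGL_3(\Q_2)$ has covolume at least $1/21$.  Those of
covolume $1/21$ form exactly two conjugacy classes, represented by $P\GamL$
and $P\GamM$.
\end{theorem}

\begin{proof}
The bound is part of lemma~\ref{lem-bound}.  By theorems~\ref{thm-M}
and~\ref{thm-L} both groups attain it, and they are not conjugate because
they have different numbers of vertex orbits.  Now let $\Gamma$ be any
lattice of covolume $1/21$.  Since $P\GamL$ and $P\GamM$ are maximal
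discrete subgroups, it is enough to show that a conjugate of $\Gamma$
contains one of them.  We take the two cases of lemma~\ref{lem-bound}
separately.

Suppose first that $\Gamma$ has two orbits, with stabilizers $S_4$ and
$L_3(2)$.  By lemma~\ref{lem-finite} we may conjugate so that
$H\subseteq\Gamma$.  The vertex $\beta D$ is one of the seven successors of
$C$, so its stabilizer in $H$ has order $24$.  This must be the whole of
its stabilizer $\beta W\beta^{-1}$ in $P\GamL$.  So $\Gamma$ contains both
$W$ and $\beta W\beta^{-1}$, and by lemma~\ref{lem-W} these are $\Gamma_D$
and $\Gamma_{\beta D}$.  Only one orbit has stabilizer $S_4$, so
$\gamma D=\beta D$ for some $\gamma\in\Gamma$.  Then $\gamma^{-1}\beta$
normalizes $W$, so it lies in $W$.  Thus $\Gamma$ contains
$\gen{H,\beta}=P\GamL$.

Suppose instead that $\Gamma$ is vertex-transitive with stabilizer
$F_{21}$.  By lemma~\ref{lem-finite} we may conjugate so that
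$F\subseteq\Gamma$, and then $\Gamma_C=F$.  Call an element of $\Gamma$ a
\emph{rotation} if it has order $3$ and cyclically permutes the vertices of
some triangle.  By lemma~\ref{lem-F21}, every triangle has a rotation.  If
the matrix $\alpha$ represents one, then $\alpha^3$ is a scalar $t$, and
$(\det\alpha)^3=t^3$.  Since $\alpha$ moves a vertex to a neighbor, the
common valuation of $\det\alpha$ and $t$ is $\pm1$ modulo~$3$.  So $X^3-t$
is irreducible over $\Q_2$, and is therefore the characteristic polynomial
of $\alpha$.  In particular,
\begin{equation}
\label{eq-rotation}
\tr\alpha=\tr\alpha^{-1}=0,\quad\text{and $\alpha$ has no eigenvector in
$\Q_2^3$.}
\end{equation}

Let $N$ be the normalizer of $\gen\sigma$ in $\Gamma$, and let
\[
S=\{k\in\Z/7 : x\tau^k\text{ is a rotation for some }x\in N\}.
\]
We claim that $1\in S$.  First we show that $S$ is nonempty.  Since $\sigma$
fixes $C$ and $D$ and is inverted by $\mu$, it fixes the path
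\[
D\to C\to\mu^{-1}C.
\]
By lemma~\ref{lem-F21}, both edges of this path have $\Gamma$-stabilizer
$\gen\sigma$.  Take a rotation $\alpha$ with
$\alpha^{-1}C\to C\to\alpha C$.  The same lemma provides $i$ and $j$ with
$\tau^jD=\alpha^{-1}C$ and $\tau^i\alpha C=\mu^{-1}C$.  Then
$x=\tau^i\alpha\tau^j$ carries the first edge of the path to the second, so
$x\in N$.  Also $x\tau^{-i-j}=\tau^i\alpha\tau^{-i}$ is a rotation, so
$-i-j\in S$.

Next, $0\notin S$ by \eqref{eq-rotation}, because $N$ preserves the line of
vectors fixed by~$\sigma$.  Finally, conjugates and inverses of rotations
are rotations, so the identities
\[
\sigma(x\tau^k)\sigma^{-1}=(\sigma x\sigma^{-1})\tau^{2k},\qquad
\tau^k(x\tau^k)^{-1}\tau^{-k}=x^{-1}\tau^{-k}
\]
show that $S$ is closed under multiplication by $2$ and $-1$.  These
generate $(\Z/7)^*$, which proves the claim.

So there is an $x\in N$ for which $x\tau$ is a rotation.  By
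\eqref{eq-rotation} and lemma~\ref{lem-trace}, $x$ is represented by $\mu$
or by a permutation matrix.  The latter would give $\det(x\tau)=\pm1$, of
valuation $0$, which is impossible for a rotation.  Hence $\Gamma$ contains
$\gen{F,\mu}=P\GamM$.
\end{proof}

\end{document}
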